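# Distribution flows and the Revuz correspondence without the sector condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ma and Peng constructed strong Markov distribution flows and a Revuz correspondence for quasi-regular positivity preserving forms satisfying the sector condition. We remove the sector condition. Flows exist for every positive $C_0$-semigroup on $L^p$. On $L^2$, the full Revuz correspondence holds whenever the energy $u\mapsto\liminf_{t\downarrow0}t^{-1}(u-T_tu,u)$ is lower semicontinuous. The main step is that this hypothesis alone implies Hunt's hypothesis and quasi-left-continuity, which extends theorems of Silverstein and Fitzsimmons even for Markov semigroups. We verify the hypothesis when the sector constant grows like $\ell(r)$ at energy $r$ and $\int^\infty dr/(r\ell(r))=\infty$. This integral test is sharp for every nondecreasing $\ell$.

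## 1. Introduction

### 1.1 Known results

For a quasi-regular positivity preserving coercive form, Chen, Ma and Peng [CMP], building on [MR, HMS], constructed $\sigma$-finite distribution flows by inverting an $h$-transform. They proved that the flows are strong Markov and independent of $h$. They also proved that positive continuous additive functionals (PCAFs) correspond bijectively to smooth measures. Coercive forms satisfy the sector condition by definition, and recent work such as [KOTU] still assumes it.

Without the sector condition, two general results are available in the sub-Markovian case. Beznea, Boboc and Röckner [BBR] construct a right process on an enlarged space. Fitzsimmons and Getoor [FG] characterize the Revuz measures of PCAFs. These measures cannot charge *semipolar* sets, whereas the smooth measures of [CMP] need only avoid *exceptional* sets. The obstacle to extending [CMP] is therefore Hunt's hypothesis (H), in the form "semipolar sets are exceptional".

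The criteria for (H) closest to ours are the following; see the survey [HS].

* For general processes, the sector condition implies (H) (Silverstein [Si], Fitzsimmons [F]). Fitzsimmons also deduces quasi-left-continuity and tightness.
* For Lévy processes with resolvent densities and exponent $\psi$, Rao [R] proved (H) if $|\operatorname{Im}\psi|\le(1+\operatorname{Re}\psi)\,\ell(1+\operatorname{Re}\psi)$, where $\ell$ is increasing and $\int^\infty dr/(r\ell(r))=\infty$. Refinements specific to Lévy processes are in [HSZ].

Hypothesis (H) is preserved by locally absolutely continuous changes of measure [HSW]. It can fail even for pure-jump Lévy processes [Su].

### 1.2 Definitions

Let $E$ be a Lusin space, that is, a Borel subset of a compact metric space $\bar E$. Let $m\neq0$ be a $\sigma$-finite Borel measure on $E$. Let $T_t=e^{-tL}$ be a positive $C_0$-semigroup on real $L^p(m)$, $1\le p<\infty$.

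Processes are defined on the space of right-continuous paths, with lifetime $\zeta$ and an isolated cemetery $\Delta$ at which all functions vanish. Let $(\mathcal M_t)$ be the natural filtration, universally completed and made right-continuous. It does not depend on the process.

A **realization** of $(T_t)$ is a triple $(X,h,\alpha)$ such that:

* $\alpha$ exceeds the growth bound of $(T_t)$;
* $h:E\to(0,\infty)$ is a Borel version of $(\alpha+L)^{-1}f$ for some strictly positive Borel $f\in L^p$;
* $X$ is a Borel right process, with laws $\mathbb P_x$ and transition function $P_t$, and
$$T_t\varphi=e^{\alpha t}hP_t(\varphi/h)\quad m\text{-a.e.}\qquad(0\le\varphi\in L^p).\tag{1}$$

As in [CMP], its **distribution flow** is defined at stopping times $\sigma$ by
$$Q_{x,\sigma}[F]=h(x)\,\mathbb E_x\big[e^{\alpha\sigma}F/h(X_\sigma);\ \sigma<\zeta\big].$$

"Almost surely" refers to $\mathbb P_m$. A nearly Borel set is **exceptional** if it is a.s. never visited, and **$m$-semipolar** if it is a.s. visited at most countably often. Semipolar sets are $m$-semipolar [BG, II.3.4]. "Quasi-everywhere" (q.e.) means outside an exceptional set. A **nest** is an increasing sequence of nearly Borel sets whose exit times have a limit $\ge\zeta$ a.s. These notions depend only on the flow.

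A measure $\mu$ is **smooth** if it charges no exceptional set and $\int_{K_n}h^2d\mu<\infty$ for some nest of compact sets $K_n$. The factor $h^2$ can be dropped if $h$ is quasi-continuous, as it is in [CMP].

PCAFs of $X$ are understood in the usual sense: they may have an exceptional set, they are finite on $[0,\zeta)$, and they are identified when they agree a.s. Put
$$U_A^\beta\varphi(x)=h(x)\,\mathbb E_x\int_0^\zeta e^{-(\beta-\alpha)t}(\varphi/h)(X_t)\,dA_t .$$
If $\tau_r$ is the inverse of $A$, this equals $\int_0^\infty Q_{x,\tau_r}[e^{-\beta\tau_r}\varphi(X_{\tau_r})]\,dr$, an expression in the flow alone.

A function $0\le g\in L^2$ is **coexcessive** if $e^{-\gamma t}T_t^*g\le g$ for some $\gamma$ and all $t$.

### 1.3 Results

**Theorem 1.** Let $(T_t)$ be any positive $C_0$-semigroup on $L^p(m)$.

(a) Let $\alpha$ exceed the growth bound. After adding an $m$-null set to $E$ and changing the topology, but not the Borel subsets of $E$, there is a realization $(X,h,\alpha)$.

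(b) The flow of any realization is $\sigma$-finite and strong Markov: for nonnegative $F\in\mathcal M_\sigma$ and $F'\in\mathcal M_\tau$,
$$Q_{x,\sigma+\tau\circ\theta_\sigma}[F\cdot F'\circ\theta_\sigma]=Q_{x,\sigma}\big[F\,Q_{X_\sigma,\tau}[F']\big].$$

(c) For two realizations on the same space there is a Borel $c>0$, equal to $1$ a.e., such that $Q'_{x,\sigma}[F]=c(x)Q_{x,\sigma}[F/c(X_\sigma)]$ for q.e. $x$ and all $\sigma,F$. If $h$ and $h'$ are a.s. right-continuous along paths, the flows coincide q.e.

**Theorem 2.** Let $p=2$ and $\|T_t\|\le e^{\alpha_0t}$, and take any realization with $\alpha>\alpha_0$. Every coexcessive $g$ has a version $\tilde g$, unique q.e., such that $\tilde g/h$ is a.s. right-continuous along paths. The formula
$$\lim_{\beta\to\infty}\beta\,(g,U_A^\beta\varphi)=\int\varphi\,\tilde g\,d\mu_A\qquad(g\text{ coexcessive},\ \varphi\ge0\text{ Borel})\tag{2}$$
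defines a bijection from PCAFs onto the measures $\mu$ that charge no $m$-semipolar set and satisfy $\int_{F_n}h^2d\mu<\infty$ for some nest $(F_n)$.

For $p=2$ define the **energy** on all of $L^2(m)$ by
$$\mathcal E_t(u)=t^{-1}(u-T_tu,u),\qquad \mathcal E(u)=\liminf_{t\downarrow0}\mathcal E_t(u).$$
If $\mathcal E$ is lower semicontinuous, it is bounded below near $0$. Homogeneity then gives $\mathcal E(u)\ge-\alpha_0\|u\|^2$ for some $\alpha_0$. Since $\mathcal E(u)=(Lu,u)$ on $D(L)$, it follows that $\|T_t\|\le e^{\alpha_0t}$.

**Theorem 3 (main theorem).** Suppose $\mathcal E$ is lower semicontinuous on $L^2(m)$. Every realization with $\alpha>\alpha_0$ has the following properties.

(a) Every $m$-semipolar set is exceptional.

(b) $X$ is quasi-left-continuous under $\mathbb P_m$. For q.e. $x$, each $Q_{x,t}$ is carried by paths that are càdlàg in $E$ on $[0,t]$.

(c) For every nest $(F_n)$ there is a nest of compact sets $K_n\subset F_n$.

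(d) Formula (2) is a bijection between PCAFs and **all** smooth measures.

The hypothesis can be checked as follows. Let $(a,V)$ be a coercive closed form. Thus $a(u,u)\ge0$, the space $V$ is dense in $L^2$ and complete for $\|u\|_V^2=a(u,u)+\|u\|^2$, and $a$ is bounded on $V\times V$. Let $S\ge1$ be self-adjoint with $D(S^{1/2})=V$. Let $\ell:[1,\infty)\to[1,\infty)$ be nondecreasing, and put $\Phi(r)=r\ell(r)$ and $W=D(\Phi(S))$. Let $B:W\to L^2$ be linear, with
$$(Bv,v)=0,\qquad\|Bv\|\le C\|\Phi(S)v\|.$$
Define $L$ by declaring that $Lu=w\in L^2$ when $u\in V$ and
$$a(u,v)-(u,Bv)=(w,v)\qquad\text{for all }v\in W.\tag{3}$$

**Theorem 4.**

(a) If $\int_1^\infty dr/(r\ell(r))=\infty$, then $-L$ generates a contraction semigroup. Its energy is $a(u,u)$ on $V$ and $+\infty$ elsewhere, and so is lower semicontinuous. Hence Theorem 3 applies whenever the semigroup is positive.

(b) For every nondecreasing $\ell$ for which the integral is finite, there are $a,S,B$ as above such that $-L$ generates a Markov semigroup with a realization for which Theorem 3(a) and (d) both fail.

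### 1.4 What is new

The setting of [CMP] is the case $B=0$ with $a$ quasi-regular. There, an $h$-associated process can be taken Borel after modification on an exceptional set, and Lemma 5 below turns it into a realization with the same flow. Closed nests and exceptional sets agree with the analytic ones [MR, MOR], and $\tilde g$ is the quasi-continuous version when $g\in V$. PCAFs correspond to the $\mathcal O$-PCAFs of [CMP, §6.1]. Thus Theorem 3(d) contains the Revuz theorem of [CMP].

The main new results are Theorems 3 and 4(a). They give a common extension of the Silverstein–Fitzsimmons criterion ($B=0$) and Rao's criterion ($S=1+\operatorname{Re}\psi$, $B=i\operatorname{Im}\psi$). Section 6 gives non-sectorial examples with measurable coefficients and signed potentials. Lower semicontinuity is a sufficient condition; we do not claim that it is necessary.

Theorem 1 is a short consequence of [BBR] and $h$-transforms. Theorem 2 combines [FG] with a new path estimate, Lemma 6.

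## 2. Quoted results and proof of Theorem 1

Besides the standard theory of right processes [BG, Sh] and the section and projection theorems [D], we use three results.

**(Q1)** [BBR] Let a strongly continuous sub-Markovian contraction resolvent be given on $L^2(E,\xi)$, with $\xi$ $\sigma$-finite. Then it is the resolvent of a Borel right process on a Lusin space that contains the measurable space $E$ as a Borel subset, with $\xi$ extended by zero.

**(Q2)** [FG] Let $\xi$ be an excessive measure of a Borel right process. The Revuz measure of a PCAF is $\nu_A(\varphi)=\lim_{\beta\to\infty}\beta\,\mathbb E_\xi\int e^{-\beta t}\varphi(X_t)dA_t$. The map $A\mapsto\nu_A$ is a bijection from PCAFs onto the measures that charge no $\xi$-semipolar set and are finite on each member of some nest of finely open sets.

**(Q3)** [D, Ch. VI] Under the usual conditions, a predictable set with a.s. countable sections is, up to evanescence, a countable union of graphs of predictable times.

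A set and its fine closure have a.s. the same hitting time. Hence the fine interiors of a nest form a nest, and "finely open" can be omitted in (Q2).

Also, (1) gives $mP_t\ll m$. So two functions that agree a.e. and are a.s. right-continuous along paths agree q.e.

**Lemma 5.** Suppose that a Borel right process $X$, a Borel $h:E\to(0,\infty)$ and a real $\alpha$ satisfy (1). Let $\beta$ exceed $\alpha$ and the growth bound. Take a Borel $f_0\in L^p$ with $0<f_0\le h$, and put
$$k(x)=\int_0^\infty e^{-\beta t}Q_{x,t}[f_0(X_t)]\,dt.$$
Then there is a realization $(\tilde X,k,\beta)$ with the same flow.

*Proof.* The function $k$ is a version of $(\beta+L)^{-1}f_0$. The ratio $k/h$ is the $(\beta-\alpha)$-potential of $f_0/h$, so it is Borel, bounded, strictly positive and $(\beta-\alpha)$-excessive. The corresponding Doob transform [Sh, §62] is a Borel right process with
$$\tilde{\mathbb E}_x[F;\sigma<\zeta]=k(x)^{-1}Q_{x,\sigma}[e^{-\beta\sigma}k(X_\sigma)F].\qquad\square$$

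In particular, take $h=1$ and $\alpha=0$. Theorem 3(a) then gives (H) for every Borel right process whose transition function induces a $C_0$-semigroup on $L^2(m)$ with lower semicontinuous energy.

**Proof of Theorem 1.** (a) Put $G=(\alpha+L)^{-1}$. Choose strictly positive $f\in L^p$ and $f'\in L^{p'}$, and set $h=Gf$ and $\hat h=G^*f'$. Both are strictly positive a.e. Indeed, if one of them vanished on a set $D$ with $0<m(D)<\infty$, positivity would give $G^*1_D=0$ or $G1_D=0$. But both operators are injective.

As in [HMS], use the finite measure $\xi=h\hat h\,m$. For bounded $\varphi$ put $P_t\varphi=e^{-\alpha t}T_t(h\varphi)/h$. Then $P_t1\le1$ and $\xi P_t\le\xi$, and
$$\|P_t\varphi-\varphi\|_{L^1(\xi)}\le\|\hat h\|_{p'}\,\|e^{-\alpha t}T_t(h\varphi)-h\varphi\|_p\to0 .$$
So $(P_t)$ extends to a sub-Markovian $C_0$-semigroup of contractions on $L^2(\xi)$. Apply (Q1), and set $h=1$ on the added set. Laplace inversion for bounded continuous functions, followed by a monotone class argument, gives (1).

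(b) The measure $Q_{x,\sigma}$ is finite on $\{\sigma\le n,\ h(X_\sigma)\ge1/n\}$. The identity is the strong Markov property of $X$, because the two factors $h(X_\sigma)$ on the right cancel.

(c) Apply Lemma 5 to both realizations, with the same $\beta$ and the same $f_0\le h\wedge h'$. Then $k=k'$ a.e., and the two new transition functions induce the same operators on $L^\infty(m)$. Hence $\tilde{\mathbb P}_x=\tilde{\mathbb P}'_x$ outside a Borel $m$-null set $N$.

The resolvents of the two new processes, applied to a bounded Borel function, agree a.e. and are right-continuous along paths. So they agree q.e. Likewise, the potential of $1_N$ vanishes q.e.

Using a countable determining family of bounded continuous functions, we conclude that for q.e. $x$ the two laws of $X_t$ agree for all $t$, and do not charge $N$ for a.e. $t$. For such $t$ the shifted paths have the same law. Letting $t\downarrow0$ gives $\tilde{\mathbb P}_x=\tilde{\mathbb P}'_x$.

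This proves the formula with $c=k'/k$. If $h$ and $h'$ are right-continuous along paths, so is $c$, and then $c=1$ q.e. $\square$

## 3. Proof of Theorem 2

### Normalization for Sections 3–5

Replace $T_t$ by $e^{-\alpha t}T_t$. This adds $\alpha\|u\|^2$ to the energy and does not affect the limit in (2). We may thus assume
$$\alpha=0,\qquad (Lu,u)\ge\delta\|u\|^2\quad\text{for some }\delta>0.$$
Put $G=L^{-1}$, so that $h=Gf$. Put $\hat h=G^*f$ and $\xi=h\hat h\,m$. Scale $f$ and $h$ so that $(f,h)=1$.

Let $\mathbb P$ be the law of $X$ with initial distribution $fh\,m$. It is equivalent to $\mathbb P_m$. Let $(\mathcal F_t)$ be the usual filtration under $\mathbb P$. By (1),
$$\mathbb E\int_0^\zeta\varphi(X_s)\,ds=(f,G(h\varphi))=\int\varphi\,d\xi.\tag{4}$$
Thus $\xi$ is excessive and $\mathbb E\zeta<\infty$.

The potential of $f/h$ equals $1$ a.e., hence q.e. So for every stopping time $\sigma$,
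$$\mathbb E\Big[\int_\sigma^\infty(f/h)(X_s)\,ds\,\Big|\,\mathcal F_\sigma\Big]=1_{\{\sigma<\zeta\}}.\tag{5}$$
If $\sigma_j\uparrow\sigma$, this gives $\mathbb P(\sigma_j<\zeta)\downarrow\mathbb P(\sigma<\zeta)$. Therefore
$$\text{a.s. on }\{\sigma\ge\zeta\},\quad\sigma_j\ge\zeta\text{ for all large }j.\tag{6}$$

**Lemma 6.** If $g$ is coexcessive, then $g/h$ has a Borel version $\rho_g$ such that $\rho_g(X_t)$ is a.s. bounded and càdlàg on $[0,\zeta)$. Moreover, $\inf_{t<\zeta}\rho_{\hat h}(X_t)>0$ a.s.

*Proof.* Take $\gamma\ge0$ with $e^{-\gamma t}T_t^*g\le g$. Writing $g=(g+\hat h)-\hat h$, we may assume $g\ge\hat h$. Let $\rho$ be any Borel version of $g/h$.

For $0\le v\in D(L)$ we have $(g,(L+\gamma)v)=\lim t^{-1}(g-e^{-\gamma t}T^*_tg,v)\ge0$. Taking $v=h-u$ gives
$$(g,Lu)\le C_g:=(g,f+\gamma h)\qquad(u\in D(L),\ 0\le u\le h).\tag{7}$$

Let $D_1,D_2$ be disjoint Borel sets, and run an independent Poisson clock of rate $n$. Call a ring at time $s$ a *mark of type $i$* if $X_s\in D_i$. Let $u(x)/h(x)$ be the $\mathbb P_x$-probability that there is a mark and that the first one has type 2.

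A mark of type 2 is either the first mark or the successor of another mark. Taking expectations gives
$$G(n1_{D_2}h)=u+G(n1_{D_1\cup D_2}u).$$
Hence $u\in D(L)$ and
$$Lu=k_2-k_1,\qquad k_2=n1_{D_2}(h-u)\ge0,\qquad k_1=n1_{D_1}u\ge0 .$$
If $D_1=\emptyset$, then as $n\to\infty$, $(f,u)$ increases to the $\mathbb P$-probability of spending positive time in $D_2$.

*Upper bound.* Take $D_1=\emptyset$ and $D_2=\{\rho>N\}$. By (7),
$$\delta\|u\|^2\le(k_2,u)\le(k_2,h)\le N^{-1}(k_2,g)\le C_g/N .$$
So the probability of spending positive time in $D_2$ is $O(N^{-1/2})$. Thus $\rho(X_\cdot)$ is a.s. essentially bounded.

*Lower bound for $g=\hat h$.* Take $D_1=\emptyset$ and $D_2=\{\rho<1/N\}$, and put $K=n1_{D_2}$. Then $h-u=(L+K)^{-1}f$. Put $v=(L^*+K)^{-1}f$, which is nonnegative by Trotter's formula, and put $\hat u=\hat h-v$. Then $L^*\hat u=Kv$ and $(f,\hat u)=(f,u)\le1$. Hence
$$\delta\|\hat u\|^2\le(Kv,\hat u)\le(Kv,\hat h)\le N^{-1}(Kv,h)=N^{-1}(\hat u,f)\le 1/N .$$
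Again the probability of spending positive time in $D_2$ is $O(N^{-1/2})$.

*Oscillations.* Take $D_1=\{\rho<r\}$ and $D_2=\{\rho>r'\}$, where $0<r<r'$. Put $J=(g,k_1)$, so that $(g,k_2)\le J+C_g$ by (7). For $c>0$,
$$0\le(L(u+ch),u+ch)\le\frac{1+c}{r'}(J+C_g)-\frac crJ+c(1+c).$$
Choose $c$ with $c/r>(1+c)/r'$. Then $J$ is bounded uniformly in $n$.

By (4), $(\hat h,k_1)$ is the expected number of marks of type 1 whose successor has type 2, and $(\hat h,k_1)\le J$. Consider the event that there are arbitrarily many successive time intervals in which the path spends positive time alternately in $D_1$ and $D_2$. On this event the number of such marks tends to infinity in probability as $n\to\infty$. The event is therefore null. Taking rational $r,r'$, we find that a.s. $\rho(X_\cdot)$ has essential left and right limits everywhere.

*Choice of version.* The essential right limit $Z_t$ is adapted and càdlàg, and equals $\rho(X_t)$ for a.e. $t$. Define $\rho_g$ by
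$$\arctan\rho_g=\limsup_n\,n\int_0^{1/n}P_s(\arctan\rho)\,ds .$$
The strong Markov property gives $\rho_g(X_\sigma)=Z_\sigma$ a.s. on $\{\sigma<\zeta\}$ for every stopping time $\sigma$. By the optional section theorem the two processes are indistinguishable. By (4), $\rho_g=\rho$ a.e. Finally, reset $\rho_g$ to $1$ on the exceptional set where it is $0$ or $\infty$. $\square$

**Proof of Theorem 2.** Put $\tilde g=h\rho_g$. From now on $\hat h$ denotes the version $h\rho_{\hat h}$.

For a PCAF $A$, set $\nu_A(\varphi)=\mathbb E\int\varphi(X_t)dA_t$. Let $g$ be coexcessive with parameter $\gamma\ge0$, and put $w=\tilde g/\hat h$. By (4), the Markov property and Fubini's theorem,
$$\beta\,\mathbb E_{gh\,m}\int e^{-(\beta+\gamma)t}\varphi(X_t)dA_t=\mathbb E\int\varphi(X_t)\Big[\beta\int_0^te^{-(\beta+\gamma)(t-s)}w(X_s)ds\Big]dA_t.\tag{8}$$
Taking $g=\hat h$ and $\gamma=0$ shows that $\nu_A$ is the Revuz measure in (Q2). In particular it is $\sigma$-finite.

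In general, the bracket tends to the left limit of $w(X_\cdot)$ at $t$. This equals $w(X_t)$ for $dA$-a.e. $t$, because $A$ is continuous. So (8) tends to $\nu_A(\varphi w)$ when $w$ is bounded and $\nu_A(\varphi)<\infty$.

The left side of (8) increases with $\beta$, because $gh\,m$ is a $\gamma$-excessive measure. Approximating $g$ by $g\wedge n\hat h$, and $\varphi$ from below, therefore removes both restrictions.

This proves (2) with $\mu_A=(h\hat h)^{-1}\nu_A$. We have $h^2\mu_A=\rho_{\hat h}^{-1}\nu_A$, and the sets $\{1/n\le\rho_{\hat h}\le n\}$ form a nest by Lemma 6. The termwise intersection of two nests is a nest, so (Q2) gives the bijection. $\square$

## 4. Small energy forces small jumps

We begin with an inequality valid for every contraction semigroup on a Hilbert space. Put $I_tu=t^{-1}\int_0^tT_su\,ds$. Then
$$(LI_tu,I_tu)\le\mathcal E_t(u).\tag{9}$$
Indeed, for $u\in D(L)$, convexity of $v\mapsto(Lv,v)$ gives
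$$2t\,\mathcal E_t(u)\ge\|u\|^2-\|T_tu\|^2=2\int_0^t(LT_su,T_su)\,ds\ge2t\,(LI_tu,I_tu).$$
Both sides of (9) are continuous in $u\in L^2$, so (9) holds for all $u$.

In the rest of this section and in Section 5, $\mathcal E$ is lower semicontinuous and $V=\{\mathcal E<\infty\}$. Let $(k,T_t^\sharp)$ denote either $(h,T_t)$ or $(\hat h,T_t^*)$. The two semigroups have the same $\mathcal E_t$.

**Lemma 7.** $V$ is a Hilbert space with norm $\mathcal E^{1/2}$. Suppose $0\le y\le k$ and $T_t^\sharp y\le y$ for all $t$. Then $y\in V$, and there are probability densities $\pi_n$ on $(0,\infty)$ such that $\int T_s^\sharp y\,\pi_n(s)\,ds\to y$ in $V$.

*Proof.* The quadratic form $(Lu,u)$ on $D(L)$ is lower semicontinuous, hence closable. Let $\bar{\mathcal E}$ be its closure, extended by $+\infty$. Lower semicontinuity of $\mathcal E$ gives $\mathcal E\le\bar{\mathcal E}$. Lower semicontinuity of $\bar{\mathcal E}$, together with (9), gives $\bar{\mathcal E}\le\mathcal E$. This proves the first assertion.

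Let $\mathcal E_t(\cdot,\cdot)$ be the symmetric bilinear form of $\mathcal E_t\ge0$. Since $T^\sharp_tk\le k$,
$$\mathcal E_t(y)\le t^{-1}(y-T_t^\sharp y,k)\le2\,\mathcal E_t(y,k)\le2\,\mathcal E_t(y)^{1/2}\mathcal E_t(k)^{1/2}.$$
Thus $\mathcal E_t(y)\le4\mathcal E_t(k)$. This is bounded as $t\downarrow0$, because $k$ is in the domain of the generator of $T^\sharp$.

By (9) for $T^\sharp$, the averages $t^{-1}\int_0^tT_s^\sharp y\,ds$ are bounded in $V$. They converge to $y$ in $L^2$, hence weakly in $V$. Mazur's lemma finishes the proof. $\square$

The next lemma replaces the capacity estimates that the sector condition normally provides. The defect in the Beurling–Deny inequality $\mathcal E(|u|)\le\mathcal E(u)$ controls jumps across a level, and lower semicontinuity makes this defect small near a function of constant sign.

**Lemma 8.** Let $z_n:E\to[0,1]$ be measurable, with $kz_n\to0$ in $V$. Let $Z^n$ be measurable processes which a.s. have one-sided limits on $(0,\zeta)$ and satisfy $Z_s^n=z_n(X_s)$ for a.e. $s\in(0,\zeta)$. Then
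$$J_n:=\sup_{0<s<\zeta}|Z^n_{s+}-Z^n_{s-}|\to0\quad\text{in }L^1(\mathbb P).$$

*Proof.* Fix $c\in(0,1)$ and put $\varphi=z_n-c$. By (1), (4) and the identity $|x|-x=2x^-$,
$$\mathcal E_t(k\varphi)-\mathcal E_t(k|\varphi|)=\frac2t\,\mathbb E\int_0^{(\zeta-t)^+}\frac k{\hat h}(X_s)\,\frac kh(X_{s+t})\,\big[\varphi(X_s)\varphi(X_{s+t})\big]^-ds .$$
The product of the two weights is $1/\rho_{\hat h}(X_s)$ if $k=h$, and $\rho_{\hat h}(X_{s+t})$ if $k=\hat h$. By Lemma 6 it is bounded below by a random variable $\kappa>0$ that does not depend on $s,t,n$ or $c$.

For a fixed path and any $s_0\in(0,\zeta)$, restrict the integral to $(s_0-t,s_0)$. This shows that the lower limit of $t^{-1}$ times the integral, as $t\downarrow0$, is at least $\kappa\,\Gamma_{n,c}$, where
$$\Gamma_{n,c}=\sup_{0<s<\zeta}\big[(Z^n_{s-}-c)(Z^n_{s+}-c)\big]^- .$$
Apply Fatou's lemma along a sequence $t\downarrow0$ on which $\mathcal E_t(k\varphi)\to\mathcal E(k\varphi)$. We obtain
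$$2\,\mathbb E[\kappa\,\Gamma_{n,c}]\le\mathcal E(kz_n-ck)-\mathcal E(|kz_n-ck|).$$

As $n\to\infty$, the first term on the right tends to $c^2\mathcal E(k)$. Since $|kz_n-ck|\to ck$ in $L^2$, the lower limit of the second term is at least $c^2\mathcal E(k)$. Hence $\Gamma_{n,c}\to0$ in probability.

Finally, if $J_n>3/N$, then $\Gamma_{n,j/N}\ge N^{-2}$ for some integer $0<j<N$. So $J_n\to0$ in probability. Since $J_n\le1$, the convergence holds in $L^1$. $\square$

## 5. Proof of Theorem 3

We apply Lemma 8 twice, first backward in time and then forward.

### Step 1: $m$-semipolar sets are exceptional

We use time reversal in the manner of Nagasawa and Azéma, and prove the identity we need.

Suppose $D$ is $m$-semipolar and not exceptional. We may take $D$ Borel. By (4), $m(D)=0$, so $X_0\notin D$ a.s. By the optional section theorem there is a stopping time $\sigma$ with $\mathbb P(\sigma<\infty)>0$ and $X_\sigma\in D$ on $\{\sigma<\infty\}$.

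Put $Y_r=X_{\zeta-r}$ for $0<r\le\zeta$, and $Y_r=\Delta$ for $r>\zeta$. Let $(\mathcal G_r)$ be the usual augmentation of the filtration of $Y$. Since $Y$ is left-continuous, it is $\mathcal G$-predictable. Put $\Lambda=(\zeta-\sigma)^+$. Then $\mathbb P(\Lambda>0)>0$, and $Y_\Lambda\in D$ on $\{\Lambda>0\}$.

For an $(\mathcal F_s)$-optional process $F$ with values in $[0,1]$, (4) allows us to define a Borel $w_F:E\to[0,1]$ by
$$\mathbb E\int_0^\zeta F_s\varphi(X_s)\,ds=\int\varphi\,w_F\,d\xi.$$
For every bounded $\mathcal G$-predictable $H$,
$$\mathbb E\int_0^\zeta H_rF_{\zeta-r}\,dr=\mathbb E\int_0^\zeta H_r\,w_F(Y_r)\,dr.\tag{10}$$
It suffices to check this for $H_r=\Psi1_{\{r>b\}}$, where $\Psi$ is a bounded measurable function of $(Y_r)_{0<r\le b}$. In that case $H_{\zeta-s}=\Theta\circ\theta_s$ with $\Theta=\Psi1_{\{b<\zeta<\infty\}}$. By the Markov property, both sides of (10) equal $\int\mathbb E_x[\Theta]\,w_F(x)\,\xi(dx)$.

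For $b\ge0$, let $w_b$ be $w_F$ for $F_s=1_{\{\sigma+b<s\}}$. The Markov property gives $\int\varphi\,w_b\,d\xi=\int(P_b\varphi)\,w_0\,d\xi$. With $y=\hat hw_0$, this says
$$T_b^*y=\hat hw_b\le y\le\hat h.$$
Take $\pi_n$ from Lemma 7, and put $z_n=w_{F^n}$, where
$$F^n_s=1_{\{\sigma<s\}}-\int1_{\{\sigma+b<s\}}\pi_n(b)\,db .$$
Then $\hat hz_n=y-\int T_b^*y\,\pi_n(b)\,db\to0$ in $V$.

In reversed time, $F^n$ becomes
$$1_{\{r<\Lambda\}}-\int1_{\{r+b<\Lambda\}}\pi_n(b)\,db .$$
Both terms decrease in $r$, and the second is continuous. The $\mathcal G$-optional projection $M^n$ of this process is a difference of bounded càdlàg supermartingales. By (10), $M^n_r=z_n(Y_r)$ for a.e. $r$, a.s. So Lemma 8 applies with $k=\hat h$ and $Z^n_s=M^n_{\zeta-s}$.

Let $\tau$ be a $\mathcal G$-predictable time whose graph lies in $\{Y\in D\}$. Since $X_0\notin D$, we have $0<\tau<\zeta$ on $\{\tau<\infty\}$. Evaluating the projection along an announcing sequence and at $\tau$ gives
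$$\mathbb P(\tau=\Lambda)=\mathbb E[M^n_{\tau-}-M^n_\tau;\ \tau<\infty]\le\mathbb EJ_n\to0 .$$
By (Q3), countably many such graphs cover $\{Y\in D\}$. Hence $\mathbb P(\Lambda>0)=0$, a contradiction. This proves (a).

### Step 2: bounded excessive functions are quasi-left-continuous

Let $0\le u\le1$ be excessive for $X$, and let $\sigma_j\uparrow\sigma$ be stopping times. We claim that
$$u(X_{\sigma_j})\to u(X_\sigma)\quad\text{a.s.}\tag{11}$$

Apply Lemma 7 to $y=hu$, and put $v_n=\int P_su\,\pi_n(s)\,ds$ and $z_n=u-v_n$. Then $0\le z_n\le1$ and $hz_n\to0$ in $V$. Since $v_n$ is excessive, $Z^n=z_n(X)$ is càdlàg. So Lemma 8 applies with $k=h$.

The map $t\mapsto\int u(X_{t+s})\pi_n(s)\,ds$ is bounded and continuous on $[0,\infty]$. Hence $\mathbb Ev_n(X_{\sigma_j})\to\mathbb Ev_n(X_\sigma)$. Using (6) on $\{\sigma\ge\zeta\}$, we get
$$0\le\lim_j\mathbb E[u(X_{\sigma_j})-u(X_\sigma)]=\lim_j\mathbb E[Z^n_{\sigma_j}-Z^n_\sigma]\le\mathbb EJ_n\to0 .$$

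Let $\eta=\lim_ju(X_{\sigma_j})$. The supermartingale inequality gives $\mathbb E[u(X_\sigma)\mid\bigvee_j\mathcal F_{\sigma_j}]\le\eta$. The expectations agree, so this is an equality.

The function $2u-u^2$ is also excessive, by Jensen's inequality. Applying the convergence of expectations to it gives $\mathbb E[u(X_\sigma)^2]=\mathbb E[\eta^2]$. Therefore $\mathbb E[(u(X_\sigma)-\eta)^2]=0$, which is (11).

### Step 3: quasi-left-continuity of $X$

Let $O\subset E$ be open, and let $u(x)$ be the $\mathbb P_x$-probability of visiting $E\setminus O$ at a positive time. This function is excessive. It equals $1$ on $E\setminus O$ outside a semipolar set [BG, II.3.3], and that set is exceptional by Step 1.

Let $\sigma_j\uparrow\sigma$, and let $\sigma'$ be the hitting time of $E\setminus O$ after $\sigma$. On $\{X_\sigma\in O\}$ we have $\sigma'>\sigma$, so (5) gives
$$1-u(X_\sigma)=\mathbb E\Big[\int_\sigma^{\sigma'}(f/h)(X_s)\,ds\,\Big|\,\mathcal F_\sigma\Big]>0 .$$
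By (11), a.s. on this event $u(X_{\sigma_j})<1$ for large $j$, and hence $X_{\sigma_j}\in O$.

Let $O$ run through a countable base, and use (6) on $\{\sigma\ge\zeta\}$. This proves that $X_{\sigma_j}\to X_\sigma$ a.s.

### Step 4: left limits

Fix $\varepsilon>0$, and define $\sigma_0=0$ and $\sigma_{j+1}=\inf\{t>\sigma_j:d(X_t,X_{\sigma_j})>\varepsilon\}$. By Step 3, a.s. only finitely many of these times are finite. So left limits exist in $\bar E\cup\{\Delta\}$.

For every Borel $D\subset\bar E$,
$$\text{a.s., if some }X_{t-}\in D\text{, then some }X_s\in D.\tag{12}$$
Indeed, the set $\{(t,\omega):t>0,\ X_{t-}\in D\}$ is predictable. By the predictable section theorem, it contains the graph of a predictable time $\tau$ which is finite on all but an arbitrarily small part of its projection. By Step 3, $X_\tau=X_{\tau-}$ on $\{\tau<\infty\}$.

Taking $D=\bar E\setminus E$ shows that a.s. the left limits on $(0,\zeta]$ lie in $E$. The $\mathbb P_x$-probability that some left limit on $(0,\zeta)$ fails to exist in $E$ is an excessive function of $x$. It vanishes a.e., hence q.e. This proves (b).

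### Step 5: compact nests

We use inner regularity, following an idea of Lyons and Röckner [LR]. Let $(F_n)$ be a nest, which we may take to be Borel. Let $\mathcal R$ be the closure in $\bar E$ of $\{X_t:t<\zeta\}$. By (6) and (12), $\mathbb P(\mathcal R\subset F_n)\to1$.

The set $\mathcal R$ is a random element of the compact metric space of nonempty compact subsets of $\bar E$. In that space $\{C:C\subset F_n\}$ is coanalytic, hence universally measurable. It therefore contains a compact family $\mathcal C_n$ with
$$\mathbb P(\mathcal R\in\mathcal C_n)\ge\mathbb P(\mathcal R\subset F_n)-1/n .$$
Let $K_n$ be the union of all members of $\mathcal C_1\cup\dots\cup\mathcal C_n$. The sets $K_n$ are compact and increasing, $K_n\subset F_n$, and $\mathbb P(\mathcal R\subset K_n)\to1$. This proves (c).

By (a) and (c), the measures in Theorem 2 are exactly the smooth measures. This proves (d). $\square$

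## 6. Proof of Theorem 4, and an example

### Proof of (a)

Here $V$ is again the domain of $a$. The norms $\|u\|_V$ and $\|S^{1/2}u\|$ are equivalent by the closed graph theorem.

*Choice of scales.* For $u\in V$ and $r\ge1$, put $u_r=1_{[1,r]}(S)u\in W$ and
$$\varepsilon(r)=r\|u-u_r\|^2+r^{-1}\|Su_r\|^2 .$$
The spectral theorem gives $\int_1^\infty\varepsilon(r)\,dr/r\le2\|S^{1/2}u\|^2$. As in Rao's argument, the divergence of $\int dr/(r\ell(r))$ forces $\liminf_{r\to\infty}\ell(r)\varepsilon(r)=0$.

Since $\|Bu_r\|\le C\ell(r)\|Su_r\|$, there is a sequence $r\to\infty$ along which, with $\lambda=\Phi(r)$,
$$\lambda\|u-u_r\|^2+\lambda^{-1}\|Bu_r\|^2\to0.\tag{13}$$

*Generation.* Suppose $Lu=w$, and take $v=u_r$ in (3). By (13), $(u,Bu_r)=(u-u_r,Bu_r)\to0$ along the sequence. Hence
$$(Lu,u)=a(u,u)\ge0.\tag{14}$$

For surjectivity we use Lions' version of the Lax–Milgram argument. Fix $\lambda>0$. For $v\in W$ define $Kv\in V$ by
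$$\langle u,Kv\rangle_V=a(u,v)+\lambda(u,v)-(u,Bv)\qquad(u\in V).$$
Taking $u=v$ shows that $\|Kv\|_V\ge(1\wedge\lambda)\|v\|_V$. For $w\in L^2$, the functional $Kv\mapsto(w,v)$ is therefore well defined and bounded. It is represented by some $u\in V$, and then $(\lambda+L)u=w$.

Thus $L$ is m-accretive, and $-L$ generates a contraction semigroup. Write $G_\lambda=(\lambda+L)^{-1}$.

*Lower bound on the energy.* By (9) and (14), $a(I_tu,I_tu)\le\mathcal E_t(u)$. Since $a$ is closed, $\mathcal E(u)\ge a(u,u)$ on $V$ and $\mathcal E=\infty$ outside $V$.

*Upper bound on the energy.* Put
$$q_\lambda(u)=\lambda(u-\lambda G_\lambda u,u)=\int_0^\infty\lambda^2te^{-\lambda t}\mathcal E_t(u)\,dt .$$
This is a nonnegative quadratic form. It satisfies $q_\lambda(u)\le2\lambda\|u\|^2$ and $\mathcal E(u)\le\liminf_{\lambda\to\infty}q_\lambda(u)$.

Write $v^\lambda=\lambda G_\lambda v$, so that $Lv^\lambda=\lambda(v-v^\lambda)$. By (14), for all $v\in L^2$,
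$$q_\lambda(v)=a(v^\lambda,v^\lambda)+\lambda\|v-v^\lambda\|^2.\tag{15}$$
For $v\in W$, (3) also gives
$$q_\lambda(v)=a(v^\lambda,v)+(v-v^\lambda,Bv).$$
By (15), $\|v^\lambda\|_V^2\le q_\lambda(v)+\|v\|^2$ and $\|v-v^\lambda\|^2\le q_\lambda(v)/\lambda$. Young's inequality therefore yields
$$q_\lambda(v)\le C_1\big(\|v\|_V^2+\lambda^{-1}\|Bv\|^2\big)\qquad(v\in W).$$

For $u\in V$, combine this with $q_\lambda(u)\le2q_\lambda(u_r)+4\lambda\|u-u_r\|^2$ and (13). We obtain
$$\mathcal E(u)\le\liminf_{\lambda\to\infty}q_\lambda(u)\le C_2\|u\|_V^2 .$$
By (15), $u^\lambda\to u$ weakly in $V$ along a sequence, so $D(L)$ is dense in $V$.

For $v\in D(L)$ we have $\mathcal E_t(v)\to a(v,v)$. The triangle inequality for $\mathcal E_t^{1/2}$ then gives
$$\mathcal E(u)^{1/2}\le C_2^{1/2}\|u-v\|_V+a(v,v)^{1/2}.$$
Letting $v\to u$ in $V$ gives $\mathcal E(u)\le a(u,u)$. $\square$

### Proof of (b)

We use the classical fact that points are semipolar but not polar for a Lévy process of bounded variation with nonzero drift, and we fit its Lévy measure to $\ell$.

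The hypothesis gives $\sum_j1/\ell(2^j)<\infty$. Let $\Pi_j$ be the uniform law on $[-1/\Phi(2^j),1/\Phi(2^j)]$, and put $\Pi=\sum_{j\ge0}2^{j+2}\Pi_j$. Then $\int|z|\,\Pi(dz)<\infty$. Let $\psi(y)=\int(1-\cos yz)\,\Pi(dz)$.

If $2\Phi(2^j)\le|y|<2\Phi(2^{j+1})$, the $j$-th term alone gives $\psi(y)\ge2^{j+1}$. Hence
$$|y|\le2\Phi(1+\psi(y))\qquad\text{for all }y\in\mathbb R.$$

On $L^2(\mathbb R)$, let $a$ be the form of the Fourier multiplier $\psi$, let $S$ be the multiplier $1+\psi$, and let $B=-d/dx$. The assumptions on $B$ hold. The operator $L$ in (3) is the multiplier $\psi(y)-iy$. So $-L$ generates the Lévy process $Z_t=t+J_t$, where $J$ is the sum of jumps with Lévy measure $\Pi$. Lemma 5 gives a realization whose flow is the law of $Z$.

The total variation $N_t$ of $J$ is a driftless subordinator, so $N_t=o(t)$ a.s. as $t\downarrow0$ [Be, Ch. III]. Thus $Z_t>0$ for small $t>0$, and $\{0\}$ is semipolar.

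Apart from countably many points, every level in $(0,Z_t)$ is either attained before time $t$ or lies inside a jump. So the range of $Z$ has Lebesgue measure at least $t-2N_t$, which is positive for small $t$. By Fubini's theorem, $\{0\}$ is not exceptional.

Therefore $\delta_0$ is smooth, with nest $[-n,n]$. By Theorem 2 it is not the Revuz measure of any PCAF. $\square$

### A non-sectorial example with rough coefficients

On $V=H^{1/2}(\mathbb R)$ let
$$a(u,v)=\frac12\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^2}\,c(x,y)\,dx\,dy+\int quv\,dx .$$
Here $c\ge1$ is bounded, symmetric and merely measurable, and $q\in L^s+L^\infty$, $s>1$, is a signed potential. By Sobolev's inequality, $q$ has relative form bound zero. After adding a constant to $q$, the form $a$ is therefore a coercive closed form. Put
$$Bv(x)=-\int_{|z|<1}\big(v(x+z)-v(x)-zv'(x)\big)\frac{\operatorname{sgn}z}{z^2}\,dz .$$
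Its symbol is $2i\int_0^1(yz-\sin yz)z^{-2}dz$, which is asymptotic to $2iy\log|y|$. So Theorem 4(a) applies with $S=1+(-\Delta)^{1/2}$ and $\ell(r)=1+\log r$.

*The semigroup is positive.* Let $B_n$ be obtained by restricting the integral to $1/n<|z|<1$. It is a bounded operator plus a constant drift, so $a_n(u,v)=a(u,v)+\langle B_nu,v\rangle$ is a coercive closed form on $V$. Its jump kernel is nonnegative because $c\ge1$, and the drift and the potential contribute nothing to $a_n(u^-,u^+)$. Hence $a_n(u^-,u^+)\le0$, and $a_n$ has a positive resolvent [MR].

For fixed $\lambda>0$ and $w\ge0$, these resolvents applied to $w$ are bounded in $V$. Also $B_nv\to Bv$ in $L^2$ for $v\in W$, by dominated convergence of the symbols. So every weak limit point equals $G_\lambda w$, and $G_\lambda w\ge0$.

*The sector condition fails.* Suppose some shift of $L$ came from a coercive closed form. Its domain would be $\{\mathcal E<\infty\}=V$. Then (3) and the density of $D(L)$ in $V$ would give $|(u,Bv)|\le C\|u\|_V\|v\|_V$. This contradicts the growth $|y|\log|y|$ of the symbol.

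Thus these semigroups lie outside the setting of [CMP, F, Si], and in general they are not translation invariant. All conclusions of Theorem 3 hold for them.
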